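\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ptw}{\mathrm{ptw}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\CI}{\mathsf{ColSub}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\T}{\mathcal{T}}

\title{A Short Proof of the Monotone Bounded-Depth\\ Complexity of Homomorphism Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhargav, Chen, Curticapean and Dwivedi (MFCS 2025) determined the size of monotone circuits of product-depth $\Delta$ for the homomorphism and colorful subgraph polynomials of a fixed graph $H$. The answer is $\Theta(n^{\ptw_\Delta(H)+1})$, where $\ptw_\Delta(H)$ is the least width of a tree-decomposition of height at most $\Delta$ of the graph induced by the vertices of degree at least two. Their lower bound treats the colorful polynomial by a case analysis, and reaches the homomorphism polynomial by a reduction based on partial derivatives.

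We give a shorter, self-contained proof that needs neither step. It rests on the fact that no monomial involves more than $|V(H)|$ vertices of the host graph. One inequality derived from this fact shows that copies of $H$ computed through a common gate have a large overlap, and it applies to both polynomials at once. The resulting bound is also strong enough to give a monotone depth hierarchy for uncolored homomorphism polynomials.
\end{abstract}

\section{Introduction}

Many questions about patterns in graphs come down to counting homomorphisms from a small graph $H$ into a large host graph. Subgraph counts, for instance, are linear combinations of homomorphism counts~\cite{CDM17}.

\paragraph{Counting small patterns.}
Dynamic programming over a tree-decomposition counts the homomorphisms from $H$ into an $n$-vertex host in time $O(n^{\tw(H)+1})$~\cite{DST02}. Some dependence of the exponent on the treewidth is necessary under standard hypotheses~\cite{DJ04,Mar10}, but the best exponent is not known in general.

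\paragraph{From counting problems to polynomials.}
Giving each host edge its own variable turns these counts into polynomials. Orient the edges of $H$ arbitrarily. The \emph{homomorphism polynomial} and the \emph{colorful subgraph polynomial} of $H$ are
\[
\Hom_{H,n}=\sum_{f:V(H)\to[n]}\ \prod_{uv\in E(H)}x_{f(u),f(v)},
\qquad
\CI_{H,n}=\sum_{f:V(H)\to[n]}\ \prod_{uv\in E(H)}x^{(uv)}_{f(u),f(v)}.
\]
Some authors impose $x_{i,j}=x_{j,i}$ or $x_{i,i}=0$ in $\Hom_{H,n}$. Our proofs hold under these conventions too.

\paragraph{Monotone circuits.}
Exact exponents are within reach for circuits without negative constants, a model whose lower bounds go back to Schnorr~\cite{Sch76} and to Jerrum and Snir~\cite{JS82}. Komarath, Pandey and Rahul~\cite{KPR23} proved that treewidth gives the right exponent for monotone circuits computing either polynomial. Fan, Koutris and Zhao~\cite{FKZ24} obtained related bounds for sum-product queries.

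Bhargav, Chen, Curticapean and Dwivedi~\cite{BCCD25} then settled every fixed product-depth $\Delta$, in terms of the \emph{pruned $\Delta$-treewidth} $\ptw_\Delta$ (Definition~\ref{def:ptw}). Komarath and Narayanan have since characterized bounded-depth formulas~\cite{KN26a} and bounded-width branching programs~\cite{KN26b}, and a variant of $\Delta$-treewidth has appeared in work on symmetric circuits~\cite{DDPS26}.

\paragraph{Our results: A short proof.}
We reprove the main theorem of~\cite{BCCD25}.

\begin{theorem}[\cite{BCCD25}]\label{thm:main}
Fix a graph $H$ with at least one edge and an integer $\Delta\ge1$. Let $w=\ptw_\Delta(H)+1$, and let $P$ be $\Hom_{H,n}$ or $\CI_{H,n}$.
\begin{enumerate}
\item[(a)] $P$ has a monotone circuit of product-depth at most $\Delta$ with $O(n^w)$ sum and product gates, and with $O(n^w+n^2)$ inputs and wires.
\item[(b)] Every monotone circuit of product-depth at most $\Delta$ for $P$ has $\Omega(n^w)$ sum and product gates.
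\end{enumerate}
\end{theorem}

For $w\ge2$ the optimal size is thus $\Theta(n^w)$, whether or not inputs and wires are counted. The case $w\le1$ occurs only if every component of $H$ is a star. Since $P$ depends on $\Omega(n^2)$ variables, the bound $O(n^w)$ stated in~\cite{BCCD25} must in that case be read as counting sum and product gates only.

The lower bounds in~\cite{KPR23,BCCD25,KN26a,KN26b} are all proved for $\CI_{H,n}$. Its variables name the vertices of $H$ that they belong to, and a case analysis shows that a gate fixes the images of certain vertices. For $\Hom_{H,n}$, the proof in~\cite{BCCD25} adds a reduction, which introduces auxiliary variables and carries $|E(H)|$ partial derivatives through the circuit. In the arXiv version this reduction is stated with a growth in size from $s$ to $O(s^{|E(H)|})$, so it also needs a finer analysis to preserve the exponent.

We replace both the case analysis and the reduction by one count. Suppose that two copies of $H$ are computed through the same product gate. The gate cuts each computation into branches, and any branch of the first may be exchanged for the matching branch of the second. The result still involves at most $|V(H)|$ host vertices, so an exchange cannot bring in more new vertices than it removes. A vertex lying in two branches is never removed. Summing over the branches shows that the two copies have at least as many common vertices as there are vertices of this kind (Lemma~\ref{lem:overlap}). The argument never asks which vertex of $H$ a host vertex represents, and so it needs no colors.

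We have not found this count in earlier work. The other ingredients are known, and we prove them in brief form. The plan of charging each monomial to a gate with a large bag is due to~\cite{KPR23}. The decomposition in Lemma~\ref{lem:bag} is the one in~\cite{BCCD25}. Instead of building it by a marking procedure, we define it as in Robertson and Seymour's passage from branch-decompositions to tree-decompositions~\cite{RS91}; a similar description by least common ancestors is used in~\cite{KN26a}. The upper bound is the dynamic program of~\cite{DST02,BCCD25}. Summing out the degree-one vertices first makes the active nodes and rep-height of~\cite{BCCD25} unnecessary.

\paragraph{Our results: Monotone depth hierarchy.}
The authors of~\cite{BCCD25} derive a depth hierarchy for $\CI_{H,n}$ from growing patterns, and note that their reduction is too costly to transfer it to $\Hom_{H,n}$. Our direct bound gives such a hierarchy, with a host of cubic rather than linear size.

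\begin{theorem}\label{thm:dh}
For all integers $\Delta\ge1$ and $d\ge2$ there is a tree $H$ on $k$ vertices, $d^\Delta\le k\le3d^\Delta$, such that $\Hom_{H,k^3}$ has a monotone circuit of product-depth $\Delta+1$ and size $\poly(k)$, while every monotone circuit of product-depth at most $\Delta$ for it has at least $k^d=k^{\Omega(k^{1/\Delta})}$ product gates.
\end{theorem}

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. The \emph{monomials of} a polynomial are those with nonzero coefficient.

\subsection{Algebraic complexity theory}

\begin{definition}[Monotone circuits]
A \emph{monotone circuit} is a directed acyclic graph with a designated output gate. Its sources, the \emph{inputs}, carry variables or non-negative rational constants. The other gates are sums and products of arbitrary fan-in. The \emph{product-depth} is the largest number of product gates on a directed path.
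\end{definition}

Circuits in~\cite{BCCD25} are also layered, with alternating gate types. Our lower bound does not assume this, and our upper bound can be put in this form (Remark~\ref{rem:layers}).

\begin{definition}[Parse trees]
The \emph{parse trees} of a gate $g$ are defined recursively.
\begin{itemize}
\item An input other than the constant $0$ has one parse tree, a \emph{leaf} with the same label.
\item A parse tree of a sum gate is a parse tree of any one of its arguments.
\item A parse tree of a product gate $g$ is an \emph{inner node} labeled $g$, with one parse tree of each argument attached below it.
\end{itemize}
A parse tree of a circuit is one of its output gate. The \emph{monomial} of a parse tree is the product of the variables at its leaves.
\end{definition}

Let $t$ be an inner node of a parse tree, labeled by a gate with $r$ arguments. Deleting $t$ leaves the \emph{branches} at $t$: the subtrees $B_1,\dots,B_r$ below $t$, and the remainder $B_0$, which is empty if $t$ is the root. We need two standard facts.

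\begin{lemma}\label{lem:parse}
Let $C$ be a monotone circuit computing $P$.
\begin{enumerate}
\item[(i)] The monomials of $P$ are exactly the monomials of the parse trees of $C$.
\item[(ii)] Let $\T,\T'$ be parse trees of $C$ with inner nodes $t,t'$ labeled by the same gate, and let $B_0,\dots,B_r$ and $B'_0,\dots,B'_r$ be the branches there. For each $i$, replacing $B_i$ by $B'_i$ in $\T$ gives a parse tree of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, each gate computes the sum, over its parse trees, of the product of their leaf labels. The constants involved are positive, so nothing cancels. This is (i). For (ii), a subtree chosen as a parse tree of some gate may be replaced by any other parse tree of that gate. If $i\ge1$, do this to $B_i$ in $\T$. If $i=0$, replace the subtree of $\T'$ at $t'$ by the subtree of $\T$ at $t$.
\end{proof}

\subsection{Graph theory}

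All graphs are finite and simple. The \emph{height} of a rooted tree is the largest number of nodes on a root-to-leaf path.

\begin{definition}[Tree-decomposition]
A \emph{tree-decomposition} of a graph $G$ is a rooted tree $T$ with a \emph{bag} $X_t\subseteq V(G)$ at each node $t$, such that every edge lies inside some bag and, for every vertex $v$, the nodes $t$ with $v\in X_t$ form a nonempty subtree. Its \emph{width} is $\max_t|X_t|-1$.
\end{definition}

\section{Bounded versions of treewidth}

\begin{definition}[\cite{BCCD25}]\label{def:ptw}
The \emph{$\Delta$-treewidth} $\tw_\Delta(G)$ is the least width of a tree-decomposition of $G$ of height at most $\Delta$. Let $H^\dagger$ be the subgraph of $H$ induced by the set $V^\dagger$ of vertices of degree at least two. The \emph{pruned $\Delta$-treewidth} of $H$ is $\ptw_\Delta(H)=\tw_\Delta(H^\dagger)$. It equals $-1$ if $V^\dagger$ is empty.
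\end{definition}

An isolated vertex of $H$ does not affect $H^\dagger$, and multiplies both polynomials by $n$. Such a factor is harmless: it can be fed into the topmost product gates of our circuit, and our lower bound depends only on the set of monomials. From now on, $H$ has $k$ vertices, none of them isolated.

The next lemma comes from~\cite[Section~3]{BCCD25} and is used only for Theorem~\ref{thm:dh}.

\begin{lemma}\label{lem:tree}
Let $F_h$ be the full $d$-ary tree of height $h$. A tree-decomposition of $F_h$ whose bags all have fewer than $d$ vertices has height at least $h$.
\end{lemma}

\begin{proof}
This is clear for $h=1$. For $h\ge2$, the root bag misses one of the $d$ disjoint copies of $F_{h-1}$ below the root of $F_h$. That copy is connected, so the nodes whose bags meet it form a subtree, which avoids the root. With its bags restricted to the copy, this subtree is a tree-decomposition of $F_{h-1}$. By induction it has height at least $h-1$.
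\end{proof}

\section{Upper bound in Theorem~\ref{thm:main}}

Part (a) is the following lemma, applied to an optimal tree-decomposition.

\begin{lemma}\label{lem:ub}
Let $T$ be a tree-decomposition of $H^\dagger$ of height at most $\Delta$ with bags of size at most $w$, and let $M=|V(T)|+|E(H)|$. Then $\CI_{H,n}$ and $\Hom_{H,n}$ have monotone circuits of product-depth at most $\Delta$ with $O(Mn^w)$ sum and product gates and $O(M(n^w+n^2))$ inputs and wires.
\end{lemma}

\begin{proof}
It suffices to treat $\CI_{H,n}$, since erasing the superscripts of its variables gives $\Hom_{H,n}$. For an edge $e=uv$ and a map $h$ into $[n]$ whose domain contains $e\cap V^\dagger$, let $L_e(h)$ be the sum of $x^{(e)}_{\phi(u),\phi(v)}$ over all $\phi:e\to[n]$ that agree with $h$ on $e\cap V^\dagger$. Each vertex outside $V^\dagger$ lies on exactly one edge, so
\begin{equation}\label{eq:forms}
\CI_{H,n}=\sum_{h:V^\dagger\to[n]}\ \prod_{e\in E(H)}L_e(h).
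\end{equation}
Assign each edge $e$ to a node whose bag contains $e\cap V^\dagger$, and let $E_t$ be the set of edges assigned to $t$. Let $S_t$ be the intersection of $X_t$ with the bag of its parent, with $S_t=\emptyset$ at the root. For $a:S_t\to[n]$ define
\begin{equation}\label{eq:dp}
R_t(a)=\sum_{\substack{h:X_t\to[n]\\ h\text{ extends }a}}\ \prod_{e\in E_t}L_e(h)\prod_{c\text{ child of }t}R_c(h|_{S_c}).
\end{equation}

Write $\gamma(t)$ for the union of the bags at or below $t$. We claim that $R_t(a)$ is the sum, over all extensions $h$ of $a$ to $\gamma(t)$, of the product of $L_e(h)$ over the edges assigned at or below $t$. Indeed, the subtree condition gives $\gamma(c)\cap X_t=S_c$ for each child $c$, and makes the sets $\gamma(c)\setminus X_t$ pairwise disjoint. Extending a map from $X_t$ to $\gamma(t)$ therefore means extending it from $S_c$ to $\gamma(c)$ independently for each $c$, and the claim follows by induction and distributivity. At the root we obtain \eqref{eq:forms}.

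Use one sum gate for each form $L_e(h)$ and each $R_t(a)$, and one product gate for each summand in \eqref{eq:dp}. The product-depth is at most the height of $T$. A node $t$ contributes at most $n^w$ gates of each kind, and each of its product gates has one outgoing wire and one incoming wire per child and per edge in $E_t$. (An empty product reads the constant $1$.) An edge $e$ contributes $n^{|e\cap V^\dagger|}\le n^w$ forms, with $n^2$ incoming wires in total.
\end{proof}

\begin{remark}\label{rem:layers}
Sums and products alternate in this circuit. To make it layered, place the gates of \eqref{eq:dp} according to the level of $t$, put the forms and constants at the bottom, and pass each of them upward through $O(\Delta)$ gates of fan-in one. There are still at most $\Delta$ product layers.
\end{remark}

\section{Lower bound in Theorem~\ref{thm:main}}

We call the vertices of the host graph \emph{points}. In $\Hom_{H,n}$ the points are the elements of $[n]$, and $x_{i,j}$ \emph{touches} $i$ and $j$. In $\CI_{H,n}$ they are the elements of $V(H)\times[n]$, and $x^{(uv)}_{i,j}$ touches $(u,i)$ and $(v,j)$. A monomial, a parse tree or a branch touches the points that its variables touch. We use only two properties of the polynomial $P$.
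\begin{enumerate}
\item[(P1)] Every monomial of $P$ touches at most $k$ points.
\item[(P2)] There are disjoint sets $C_v$ of $N\ge1$ points each, one for each $v\in V(H)$, with the following property. For every \emph{transversal} $f\in\prod_vC_v$, the polynomial $P$ has a monomial $m_f$ with one variable for each edge $uv$ of $H$, and this variable touches exactly $f(u)$ and $f(v)$.
\end{enumerate}
Both polynomials satisfy (P1) by definition. For (P2), take $C_v=\{v\}\times[n]$ and $N=n$ in the case of $\CI_{H,n}$. In the case of $\Hom_{H,n}$ with $n\ge k$, take any $k$ disjoint subsets of $[n]$ of size $N=\lfloor n/k\rfloor$. Note that $m_f$ touches exactly the $k$ points $f(v)$.

Fix a monotone circuit $C$ of product-depth at most $\Delta$ computing $P$, and let $w=\ptw_\Delta(H)+1$. Part (b) is trivial if $w=0$, so assume $w\ge1$. Call an inner node of a parse tree \emph{heavy} if at least $w$ points are each touched by two or more of its branches.

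\subsection{Tree decompositions from parse trees}

\begin{lemma}\label{lem:bag}
For every transversal $f$, every parse tree $\T$ of $C$ with monomial $m_f$ has a heavy node.
\end{lemma}

\begin{proof}
The variable leaves of $\T$ correspond to the edges of $H$. For $v\in V^\dagger$, let $\T_v$ be the union of the paths in $\T$ between leaves whose edges contain $v$. There are at least two such leaves, so $\T_v$ is a subtree that contains the parent of each of them. Give each inner node $t$ the bag
\[
X_t=\{v\in V^\dagger: t\in\T_v\}.
\]
The inner nodes form a tree of height at most $\Delta$. Those whose bags contain $v$ form a nonempty subtree, and an edge $uv$ of $H^\dagger$ lies in the bag of the parent of its leaf. So this is a tree-decomposition of $H^\dagger$, and some bag $X_t$ has at least $w$ vertices. For each $v\in X_t$, the node $t$ separates two leaves that touch $f(v)$. Hence $t$ is heavy.
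\end{proof}

\subsection{Lower bounds for both polynomials}

\begin{lemma}\label{lem:overlap}
Let $\T,\T'$ be parse trees of $C$ that touch the sets of points $U,U'$, where $|U|=|U'|=k$. If a heavy node $t$ of $\T$ and a node $t'$ of $\T'$ are labeled by the same gate, then $|U\cap U'|\ge w$.
\end{lemma}

\begin{proof}
Let $B_0,\dots,B_r$ and $B'_0,\dots,B'_r$ be the branches at $t$ and $t'$. Let $p_i$ be the number of points touched by $B_i$ and by no other branch at $t$, and let $q_i$ be the number of points outside $U$ touched by $B'_i$. Replacing $B_i$ by $B'_i$ gives a parse tree that touches at least $k-p_i$ points inside $U$ and $q_i$ points outside it. By Lemma~\ref{lem:parse} and (P1), $q_i\le p_i$. Therefore
\[
|U'\setminus U|\ \le\ \sum_{i=0}^r q_i\ \le\ \sum_{i=0}^r p_i\ \le\ k-w,
\]
where the last step uses that $t$ is heavy.
\end{proof}

\begin{theorem}\label{thm:lb}
If $P$ satisfies \textup{(P1)} and \textup{(P2)} and $w=\ptw_\Delta(H)+1\ge1$, then every monotone circuit of product-depth at most $\Delta$ for $P$ has at least $N^w/\binom kw$ product gates.
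\end{theorem}

\begin{proof}
For each of the $N^k$ transversals $f$, choose a parse tree with monomial $m_f$ and, by Lemma~\ref{lem:bag}, a heavy node in it. Charge $f$ to the product gate labeling that node. By Lemma~\ref{lem:overlap}, two transversals charged to the same gate have at least $w$ points in common. As the sets $C_v$ are disjoint, they agree on at least $w$ vertices of $H$. At most $\binom kwN^{k-w}$ transversals agree with a given one on $w$ or more vertices, so no gate is charged more often than that.
\end{proof}

For fixed $H$ we have $N=\Omega(n)$ for both polynomials. This completes the proof of Theorem~\ref{thm:main}.

\section{Depth Hierarchy}

The bounds in Lemma~\ref{lem:ub} and Theorem~\ref{thm:lb} hide no dependence on $H$, so they also apply to growing patterns.

\begin{proof}[Proof of Theorem~\ref{thm:dh}]
Obtain $H$ from $F_{\Delta+1}$ by attaching a new vertex of degree one to each of its $d^\Delta$ leaves. Then $H^\dagger=F_{\Delta+1}$ and $d^\Delta\le k\le3d^\Delta$. Let $n=k^3$.

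Giving each vertex of $F_{\Delta+1}$ a bag that holds itself and its parent, if any, yields a tree-decomposition of height $\Delta+1$ with bags of size at most two. Lemma~\ref{lem:ub} then gives a circuit of product-depth $\Delta+1$ and size $O(kn^2)=\poly(k)$.

On the other hand, Lemma~\ref{lem:tree} shows that $w=\ptw_\Delta(H)+1\ge d$. By Theorem~\ref{thm:lb} with $N=k^2$, a monotone circuit of product-depth at most $\Delta$ for $\Hom_{H,n}$ has at least $k^{2w}/\binom kw\ge k^w\ge k^d$ product gates. Finally, $d\ge(k/3)^{1/\Delta}\ge k^{1/\Delta}/3$.
\end{proof}

\end{document}
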